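\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\GS}{\Gamma_{\bf S}}
\newcommand{\PAR}[1]{\left(#1\right)}

\newtheorem{ethm}{Theorem}[section]
\newtheorem{eprop}[ethm]{Proposition}
\newtheorem{elem}[ethm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{edefi}[ethm]{Definition}
\theoremstyle{remark}
\newtheorem{erem}[ethm]{Remark}

\begin{document}

\title{A slicing proof of the optimal Caffarelli-Kohn-Nirenberg inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the optimal Caffarelli-Kohn-Nirenberg (CKN) inequality, with its
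cases of equality, in the whole Felli-Schneider region. This theorem is due to Dolbeault,
Esteban and Loss, and was recast by Dupaigne, Gentil and Zugmeyer as a Sobolev inequality on
a weighted sphere. We deduce it from the classical Sobolev inequalities on round spheres.
Averaging against a beta distribution produces a Gagliardo-Nirenberg inequality on
$\Sp^{d-1}$ whose constant is exactly the Felli-Schneider threshold. Applied on each slice of
the cylinder $\R\times\Sp^{d-1}$, it leaves a problem in one variable, which is solved by the
arithmetic-geometric mean inequality. The argument applies directly to any function of finite
energy and needs no minimizer, elliptic estimate, Bochner formula or rearrangement.
\end{abstract}

\section{Introduction and main results}

\subsection{The CKN inequality and its spherical form}

Let $d\ge3$ and $\Theta=\{(a,b)\in\R^2:\ a\le b<a+1,\ a<\frac{d-2}{2}\}$. To $(a,b)\in\Theta$
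we attach the numbers
\begin{equation}\label{param}
n=\frac{d}{1+a-b}\ge d,\qquad p=\frac{2n}{n-2},\qquad \alpha=\frac{d-2-2a}{n-2}>0,
\end{equation}
which satisfy $d-bp=n\alpha$. Caffarelli, Kohn and Nirenberg~\cite{ckn} showed that the best
constant $C_{a,b}$ in
\begin{equation}\label{ckn}
\PAR{\int_{\R^d}\frac{|w|^p}{|x|^{bp}}dx}^{2/p}\le C_{a,b}\int_{\R^d}\frac{|\nabla w|^2}{|x|^{2a}}dx,
\qquad w\in\mathcal C_c^\infty(\R^d\setminus\{0\}),
\end{equation}
is finite. Dupaigne, Gentil and Zugmeyer~\cite{dgz} observed that~\eqref{ckn} is conformally
equivalent to a Sobolev inequality of dimension $n$ on the following space.

\begin{edefi}[The spherical CKN space]
This is $\R^d\setminus\{0\}$, endowed with
\[
\GS(v)=|x|^{2(1-\alpha)}\PAR{\frac{1+|x|^{2\alpha}}{2}}^2|\nabla v|^2
\quad\text{and}\quad
d\mu=\frac1Z\,|x|^{-bp}\PAR{\frac{2}{1+|x|^{2\alpha}}}^n dx,
\]
where $Z$ is chosen so that $\mu$ has mass one. We write $H^1_0(\mu)$ for the completion of
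$\mathcal C_c^\infty(\R^d\setminus\{0\})$ under the norm $(\int(\GS(v)+v^2)d\mu)^{1/2}$.
\end{edefi}

Our aim is a simple proof of the main theorem of~\cite{dgz}, Theorem~1.7 there.

\begin{ethm}[Optimal Sobolev inequality on the spherical CKN space]\label{main}
Let $(a,b)\in\Theta$ satisfy the Felli-Schneider condition
\begin{equation}\label{fs}
\alpha^2\le\frac{d-1}{n-1}.
\end{equation}
Then, for every $v\in H^1_0(\mu)$,
\begin{equation}\label{sob}
\PAR{\int|v|^pd\mu}^{2/p}\le\frac{4}{n(n-2)\alpha^2}\int\GS(v)\,d\mu+\int v^2d\mu .
\end{equation}
Equality is achieved by the functions
\begin{equation}\label{ext}
v(x)=\pm\big(\lambda_0+\lambda_1\tanh(\alpha\log|x|)\big)^{-\frac{n-2}{2}},\qquad\lambda_0>|\lambda_1|,
\end{equation}
and, when $\alpha<1$, by no other nonzero function. In particular the constant in~\eqref{sob}
is optimal, and
\[
C_{a,b}=\frac{4}{n(n-2)\alpha^2Z^{2/n}}.
\]
\end{ethm}

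\begin{erem}~
\begin{itemize}
\item Under~\eqref{fs} we have $\alpha<1$ unless $a=b=0$. In that case the space is the round
sphere, and the rotations of~\eqref{ext} are extremal as well.
\item In the November 2021 version of~\cite{dgz}, the hypothesis is written $0<\alpha<1$ and
is said to be equivalent to~\eqref{fs}. The two conditions differ when $n>d$, and~\eqref{fs}
is the one used in the proof given there. We check in Appendix~\ref{app} that~\eqref{sob} is
false whenever~\eqref{fs} fails, so Theorem~\ref{main} covers the entire range of validity.
\end{itemize}
\end{erem}

Following Catrina and Wang~\cite{cw}, Felli and Schneider~\cite{fs} showed that radial
functions are not optimal in~\eqref{ckn} when~\eqref{fs} fails. The converse is the theorem of
Dolbeault, Esteban and Loss~\cite{del16}. Their proof and that of~\cite{dgz} start from a
minimizer and test its Euler-Lagrange equation by means of Bochner's formula. The integrations
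by parts then have to be justified by estimates at the origin and at infinity. Ciraolo and
Polvara~\cite{cp} study the same equation through integral identities for a $P$-function.
Recently, Fan, Li and Zhang~\cite{flz} gave a proof by rearrangement. It rests on a weighted
isoperimetric inequality, for which they establish the existence, regularity and
star-shapedness of an optimal set and then apply Bochner's formula. These methods also give
results that we do not recover: all positive solutions of finite energy are classified
in~\cite{del16}, and other powers of the gradient are allowed in~\cite{flz}.

\subsection{A Gagliardo-Nirenberg inequality on the slices}

Apart from basic properties of Sobolev spaces, we quote only one result. Here and below,
$\sigma$ denotes the uniform probability measure on a round sphere.

\begin{thmx}[\cite{aubin} for the critical exponent, \cite{bvv,beckner} in general]\label{A}
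Let $\ell\ge1$ and $2<q<\infty$, with $q\le\frac{2\ell}{\ell-2}$ if $\ell\ge3$. Then, for
every $F\in H^1(\Sp^\ell)$,
\[
\PAR{\int|F|^qd\sigma}^{2/q}\le\frac{q-2}{\ell}\int|\nabla F|^2d\sigma+\int F^2d\sigma .
\]
\end{thmx}

Throughout the paper we set
\begin{equation}\label{not}
m=d-1,\qquad k=n-1\ge m,\qquad \nu=\frac{k-1}{2},\qquad r=\frac k\nu=\frac p2+1,
\end{equation}
so that $p=n/\nu$ and~\eqref{fs} reads $\alpha^2\le m/k$. The Felli-Schneider condition enters
the proof only through the next statement.

\begin{eprop}[Gagliardo-Nirenberg inequality on $\Sp^{d-1}$]\label{slice}
Assume~\eqref{fs}. For every nonzero $f\ge0$ in $H^1(\Sp^m)$,
\begin{equation}\label{gn}
\PAR{\int f^rd\sigma}^{-2/k}\int f^pd\sigma\le\int\PAR{\frac{|\nabla f|^2}{\alpha^2\nu^2}+f^2}d\sigma .
\end{equation}
If $\alpha<1$, equality holds only for constant functions.
\end{eprop}

For $k=m$, inequality~\eqref{gn} is due to Wang and Zhang~\cite{wz1}, and is a spherical form
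of an inequality of Del Pino and Dolbeault~\cite{dd}. For $k>m$, it is proved
in~\cite[Cor.~1.4]{wz2} under the stronger assumption $\alpha^2\le\frac{d-2}{n-2}$, which is
the pointwise curvature-dimension condition of~\cite{dgz}. To our knowledge, two steps of the
present proof are new: the averaging that leads from $k=m$ to the full range~\eqref{fs}, and
the deduction of Theorem~\ref{main} from~\eqref{gn}.

\begin{erem}
Both steps draw on earlier ideas.
\begin{itemize}
\item Dolbeault, Esteban and Loss~\cite{del12} combined Theorem~\ref{A} with a
one-dimensional spectral estimate on the cylinder, and obtained symmetry in a region smaller
than~\eqref{fs}. This is the strategy closest to ours.
\item Adding a constant to the test function is the device by which Lei, Li, Wu and
Wu~\cite{llww} compare Beckner inequalities of different exponents. We use it within the
formalism of $\Phi$-entropies, see~\cite{chafai}.
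\item The Cauchy-Schwarz estimate~\eqref{cs} for the derivative of $u^r$ has a counterpart in
the transport proof of Sobolev's inequality~\cite{cnv}. Bounding an energy from below by a
total variation, as in~\eqref{amgm} and~\eqref{tv}, is the trick of Modica and
Mortola~\cite{mm}.
\end{itemize}
\end{erem}

Proposition~\ref{slice} is proved in Section~\ref{sec-gn} and Theorem~\ref{main} in
Section~\ref{sec-main}. The appendix shows that~\eqref{fs} is necessary.

\section{The Gagliardo-Nirenberg inequality on the sphere}\label{sec-gn}

In this section, a \emph{density} is a smooth function $\rho>0$ on $\Sp^m$ with
$\int\rho\,d\sigma=1$, and
\[
\delta=\frac1m,\qquad\ep=\frac1k\le\delta .
\]
In terms of $\rho=f^r$, what we have to prove is the case $\gamma=\ep$ of
\begin{equation}\label{G}
\int\big(\rho^{1+\gamma}-\rho^{1-\gamma}\big)d\sigma\le\frac{\gamma}{m}\int\rho^{-1-\gamma}|\nabla\rho|^2d\sigma .
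\end{equation}
We start from the known case $\gamma=\delta$. For completeness we include the proof of Wang
and Zhang~\cite[Sec.~2]{wz2}, which adapts a lifting argument of Bakry, see~\cite[Sec.~6.10]{bgl}.

\begin{elem}[The endpoint]\label{endpoint}
Every density satisfies~\eqref{G} with $\gamma=\delta$.
\end{elem}

\begin{proof}
Let $P=\rho^{-1/m}$ and $\tau=\int P^{-m-1}(|\nabla P|^2+P^2)d\sigma$. Then
$\int P^{-m}d\sigma=1$, and the claim is that $\int P^{-m-1}d\sigma\le\tau$.

Write the first $m+1$ coordinates of a point of $\Sp^{m+2}$ as $z\theta$, with $z\in[0,1]$ and
$\theta\in\Sp^m$. For functions of $(z,\theta)$, the uniform probability measure is
$(m+1)z^mdz\,d\sigma(\theta)$, and $|\nabla F|^2=(1-z^2)(\partial_zF)^2+z^{-2}|\nabla_\theta F|^2$.
Consider the Lipschitz function $F=D^{-m/2}$, where $D=(1-z)\tau+zP(\theta)$. Since
$z\partial_zD=z(P-\tau)=D-\tau$, we have
\begin{gather*}
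(m+1)z^mD^{-m-2}=\tau^{-1}\,\partial_z\big(z^{m+1}D^{-m-1}\big),\\
\tfrac4m|\nabla F|^2+(m+2)F^2=mD^{-m-2}\big(|\nabla P|^2+P^2-2\tau P\big)+2z^{-m}\,\partial_z\big(z^{m+1}D^{-m}\big).
\end{gather*}
Integrating these identities gives, with $q=\frac{2(m+2)}m$,
\[
\int_{\Sp^{m+2}}F^qd\sigma=\frac1\tau\int P^{-m-1}d\sigma,\qquad
\int_{\Sp^{m+2}}\PAR{\tfrac4m|\nabla F|^2+(m+2)F^2}d\sigma=m-2m+2(m+1)=m+2 .
\]
Theorem~\ref{A} with $\ell=m+2$ therefore says that $\int F^qd\sigma\le1$, which is the claim.
\end{proof}

To change the exponent, we put~\eqref{G} in a form that can be averaged. If $h$ is continuous
on $(0,\infty)$, let $\Phi_h$ be the solution of $\Phi_h''=h$, $\Phi_h(1)=\Phi_h'(1)=0$.

\begin{edefi}[Admissible pairs]
A pair $(h,\omega)$ of continuous functions on $(0,\infty)$ is \emph{admissible} if every
density satisfies
\begin{equation}\label{adm}
\int\Phi_h(\rho)\,d\sigma\le\frac1{2m}\int\omega(\rho)|\nabla\rho|^2d\sigma .
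\end{equation}
\end{edefi}

Admissible pairs form a convex set. Note that adding a multiple of $y-1$ to $\Phi_h(y)$ does
not affect~\eqref{adm}. For $\gamma,y>0$, let
\[
\omega_\gamma(y)=y^{-1-\gamma},\qquad h_\gamma(y)=\frac{1+\gamma}{2\gamma}\big(y^{\gamma-1}-y^{-1-\gamma}\big).
\]
The second derivative of $\frac{1}{2\gamma}(y^{1+\gamma}-y^{1-\gamma})$ is
$\omega_\gamma+\gamma h_\gamma$. Hence
\begin{equation}\label{pairG}
\text{\eqref{G} holds for all densities}\iff(\omega_\gamma+\gamma h_\gamma,\ \omega_\gamma)\text{ is admissible}.
\end{equation}
Next, Theorem~\ref{A} with $\ell=m$, $q=\frac2{1-\ep}\le\frac{2m}{m-1}$ and $F=\rho^{1/q}$ reads
\[
\int\frac{1-\rho^{1-\ep}}{\ep(1-\ep)}\,d\sigma\le\frac1{2m}\int\rho^{-1-\ep}|\nabla\rho|^2d\sigma,
\]
which means that
\begin{equation}\label{pairS}
(\omega_\ep,\omega_\ep)\text{ is admissible}.
\end{equation}

For $y>0$ and $c\in[0,1]$, we write $y_c=1-c+cy$. Observe that $(y_c)_s=y_{cs}=(y_s)_c$.

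\begin{elem}[Averaging]\label{average}
Let $\pi$ be a probability measure on $(0,1)$ and set $Th(y)=\int h(y_c)\,d\pi(c)$. If
$(h,\omega)$ is admissible, then so is $(Th,T\omega)$.
\end{elem}

\begin{proof}
If $\rho$ is a density, so is $\rho_c$, and $|\nabla\rho_c|^2=c^2|\nabla\rho|^2$. Moreover
$c^{-2}\Phi_h(y_c)=\Phi_{\tilde h}(y)$, where $\tilde h(y)=h(y_c)$. Apply~\eqref{adm} to
$\rho_c$, divide by $c^2$ and integrate against $\pi$.
\end{proof}

We take for $\pi$ a beta distribution. For $\xi,\zeta>0$, let $\pi_{\xi,\zeta}$ be the
probability measure on $(0,1)$ proportional to $c^{\xi-1}(1-c)^{\zeta-1}dc$. The substitution
$c\mapsto cy/y_c$ gives Euler's formula
\begin{equation}\label{euler}
\int y_c^{-\xi-\zeta}\,d\pi_{\xi,\zeta}(c)=y^{-\xi}.
\end{equation}

\begin{elem}[Lowering the exponent]\label{beta}
Assume $\ep<\delta$, and let $T$ be the average against $\pi_{1+\ep,\delta-\ep}$. Then
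$T\omega_\delta=\omega_\ep$, and $Th_\delta(y)>h_\ep(y)$ for all $y\ne1$.
\end{elem}

\begin{proof}
The first claim is~\eqref{euler}. For $0<\gamma<1$, formula~\eqref{euler} also gives
$y^{\gamma-1}=\int\omega_\gamma(y_s)\,d\pi_{1-\gamma,2\gamma}(s)$. Since
$\frac{1+\gamma}{2\gamma}(1-s)\,d\pi_{1-\gamma,2\gamma}=d\pi_{1-\gamma,1+2\gamma}$, it follows that
\[
h_\gamma(y)=\int\frac{\omega_\gamma(y_s)-\omega_\gamma(y)}{1-s}\,d\pi_{1-\gamma,1+2\gamma}(s).
\]
Use this for $\gamma=\ep$ and for $\gamma=\delta$, and apply $T$ in the second case. As
$(y_c)_s=(y_s)_c$ and $T\omega_\delta=\omega_\ep$, the same integrand appears twice:
\[
h_\ep(y)=\int Q\,d\pi_{1-\ep,1+2\ep},\qquad Th_\delta(y)=\int Q\,d\pi_{1-\delta,1+2\delta},
\qquad Q(s)=\frac{\omega_\ep(y_s)-\omega_\ep(y)}{1-s}.
\]
Let $y\neq1$. The function $s\mapsto\omega_\ep(y_s)$ is smooth and strictly convex on $[0,1]$,
and $-Q(s)$ is the slope of its chord over $[s,1]$. So $Q$ is bounded and strictly decreasing.
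The ratio $L=d\pi_{1-\delta,1+2\delta}/d\pi_{1-\ep,1+2\ep}$ is proportional to
$\big((1-s)^2/s\big)^{\delta-\ep}$, so it is also strictly decreasing, and $L(s_0)=1$ for some
$s_0\in(0,1)$. Therefore
\[
Th_\delta(y)-h_\ep(y)=\int\big(Q-Q(s_0)\big)(L-1)\,d\pi_{1-\ep,1+2\ep}>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{slice}]
Suppose first that $k>m$. By Lemma~\ref{endpoint} and~\eqref{pairG}, the pair
$(\omega_\delta+\delta h_\delta,\omega_\delta)$ is admissible. By Lemmas~\ref{average}
and~\ref{beta}, so is $(\omega_\ep+\delta\,Th_\delta,\omega_\ep)$. Combining the latter
with~\eqref{pairS}, with weights $\ep/\delta$ and $1-\ep/\delta$, we find that
\[
(\omega_\ep+\ep\,Th_\delta,\ \omega_\ep)\ \text{ is admissible.}
\]
In other words, with $R=2\ep^2\,\Phi_{Th_\delta-h_\ep}$, every density satisfies
\begin{equation}\label{rem}
\int\big(\rho^{1+\ep}-\rho^{1-\ep}+R(\rho)\big)d\sigma\le\frac\ep m\int\rho^{-1-\ep}|\nabla\rho|^2d\sigma .
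\end{equation}
By Lemma~\ref{beta}, $R$ is convex and positive away from $1$. We extend it to $0$ by its
limit. If $k=m$, then~\eqref{rem} holds with $R=0$ by Lemma~\ref{endpoint}.

By homogeneity we may assume that $\int f^rd\sigma=1$. If $f$ is smooth and positive, take
$\rho=f^r$. Then $\rho^{1+\ep}=f^p$, $\rho^{1-\ep}=f^2$ and
$\rho^{-1-\ep}|\nabla\rho|^2=r^2|\nabla f|^2$, so that~\eqref{rem} becomes
\[
\int f^pd\sigma+\int R(f^r)\,d\sigma\le\int\PAR{\frac{k}{m\nu^2}|\nabla f|^2+f^2}d\sigma .
\]
This extends to every normalized $f\ge0$ in $H^1(\Sp^m)$ by approximation and Fatou's lemma.
Since $k/m\le\alpha^{-2}$, we obtain~\eqref{gn}. If $k>m$, equality in~\eqref{gn} forces
$R(f^r)=0$ a.e., that is $f=1$. If $k=m$ and $\alpha<1$, then $k/m<\alpha^{-2}$ and equality
forces $\nabla f=0$.
\end{proof}

\section{Sobolev's inequality on the spherical CKN space}\label{sec-main}

We first pass to the cylinder, using the Emden-Fowler variables $t=\alpha\log|x|\in\R$ and
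$\theta=x/|x|\in\Sp^m$. For $s>0$, let $J_s=\int_\R(\cosh t)^{-s}dt$. An integration by parts
shows that $(s+1)J_{s+2}=sJ_s$. Since $d-bp=n\alpha$,
\begin{equation}\label{chart}
Z=\frac{|\Sp^m|}{\alpha}J_n,\qquad d\mu=\frac{dt\,d\sigma}{J_n(\cosh t)^n},\qquad
\GS(v)=(\cosh t)^2\big(\alpha^2(\partial_tv)^2+|\nabla_\theta v|^2\big).
\end{equation}
The function $U=(\cosh t)^{-\nu}$ solves $-U''+\nu^2U=\nu(\nu+1)(\cosh t)^{-2}U$. For a test
function $v$ and $u=Uv$, an integration by parts in $t$ thus gives
\[
\E(u):=\int_{\R\times\Sp^m}\PAR{\frac{(\partial_tu)^2}{\nu^2}+\frac{|\nabla_\theta u|^2}{\alpha^2\nu^2}+u^2}dt\,d\sigma
=\frac{\nu+1}{\nu}J_n\int\PAR{\frac{4\,\GS(v)}{n(n-2)\alpha^2}+v^2}d\mu .
\]
Consequently $v\mapsto Uv$ maps $H^1_0(\mu)$ isomorphically onto $H^1(\R\times\Sp^m)$. The
latter space is contained in $L^p$, because $2<p\le\frac{2d}{d-2}$. As
$\int|u|^pdt\,d\sigma=J_n\int|v|^pd\mu$, inequality~\eqref{sob} is equivalent to
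\begin{equation}\label{cyl}
\E(u)\ge\frac{\nu+1}{\nu}\,J_n^{2/n}\PAR{\int|u|^pdt\,d\sigma}^{2/p},\qquad u\in H^1(\R\times\Sp^m).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{The inequality.} Replacing $u$ by $|u|$, we may assume that $u\ge0$ and $u\neq0$. Let
\[
M(t)=\int u(t,\theta)^pd\sigma(\theta),\qquad N(t)=\int u(t,\theta)^rd\sigma(\theta).
\]
Both $u^r=u^{p/2}u$ and $\partial_t(u^r)=ru^{p/2}\partial_tu$ are integrable on the cylinder.
So $N\in W^{1,1}(\R)$, and in particular $N$ is continuous and tends to $0$ at infinity. After
translating $u$ and multiplying it by a constant, we have $\max N=N(0)=1$. By the
Cauchy-Schwarz inequality and $r=k/\nu$,
\begin{equation}\label{cs}
N'^2\le k^2M\int\frac{(\partial_tu)^2}{\nu^2}\,d\sigma .
\end{equation}
Together with Proposition~\ref{slice} applied to $u(t,\cdot)$, this gives, for almost every
$t$ such that $N(t)>0$,
\begin{equation}\label{amgm}
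\int\PAR{\frac{(\partial_tu)^2}{\nu^2}+\frac{|\nabla_\theta u|^2}{\alpha^2\nu^2}+u^2}d\sigma
\ \ge\ \frac{N'^2}{k^2M}+MN^{-2/k}\ \ge\ M+\frac2k\,|N'|\sqrt{N^{-2/k}-1}.
\end{equation}
Let $I$ be the component of $\{N>0\}$ that contains $0$. Along $I$, the function $N$ goes from
$0$ to $1$ and back to $0$. Hence, using the substitution $y=(\cosh t)^{-k}$,
\begin{equation}\label{tv}
\frac2k\int_I|N'|\sqrt{N^{-2/k}-1}\,dt\ \ge\ \frac4k\int_0^1\sqrt{y^{-2/k}-1}\,dy=2(J_{n-2}-J_n)=\frac{J_n}{\nu}.
\end{equation}
Set $Y=\int u^pdt\,d\sigma=\int_{\{N>0\}}M\,dt$. Integrating~\eqref{amgm} and applying the
arithmetic-geometric mean inequality, we conclude that
\begin{equation}\label{end}
\E(u)\ \ge\ Y+\frac{J_n}{\nu}\ \ge\ \frac{\nu+1}{\nu}\,Y^{\frac{\nu}{\nu+1}}J_n^{\frac1{\nu+1}}.
\end{equation}
This is~\eqref{cyl}, since $\frac{\nu}{\nu+1}=\frac2p$ and $\frac1{\nu+1}=\frac2n$.

\medskip
\emph{The cases of equality.} The function $v=1$ achieves equality in~\eqref{sob}. Hence $U$
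achieves equality in~\eqref{cyl}, and so does $\lambda U(\cdot-t_0)$ for all $\lambda\ne0$ and
$t_0\in\R$. These are exactly the functions~\eqref{ext}, because
\[
\frac{U(t-t_0)}{U(t)}=(\cosh t_0-\sinh t_0\,\tanh t)^{-\nu}.
\]
Conversely, assume that $\alpha<1$ and let $u\ge0$, normalized as above, achieve equality. Then
equality holds in~\eqref{tv}, in~\eqref{end}, and almost everywhere in~\eqref{amgm}. By
Proposition~\ref{slice}, $u$ is constant on almost every slice. Writing $g=N^{1/k}$, we thus
have $u=g^\nu$ and $M=g^n$. Equality in the second step of~\eqref{amgm} then reads
\[
|g'|=g\sqrt{1-g^2}\quad\text{a.e. in }I .
\]
In particular $\log g$ is Lipschitz on $I$, so $I=\R$. Equality in~\eqref{tv} means that $g$ is
monotone on each side of $0$. Hence $\{g=1\}$ is a compact interval $K$. On each side of $K$,
the function $\operatorname{arcosh}(1/g)$ is monotone and its derivative has modulus $1$, so that
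\[
g(t)=\frac1{\cosh(\operatorname{dist}(t,K))}\quad\text{and}\quad Y=J_n+|K| .
\]
Equality in~\eqref{end} requires $Y=J_n$. Therefore $K=\{0\}$ and $u=U$. Finally, if $u$ is a
nonzero extremal of arbitrary sign, we have just shown that $|u|$ is smooth and positive. Then
$u/|u|$ belongs to $H^1_{loc}$ and takes only the values $\pm1$, so it is constant.

\medskip
\emph{The constant $C_{a,b}$.} For a test function $w=|x|^{-\alpha\nu}u$, the integrals on the
left and on the right of~\eqref{ckn} equal $\alpha^{-1}|\Sp^m|\int|u|^pdt\,d\sigma$ and
$\alpha\nu^2|\Sp^m|\,\E(u)$. The value of $C_{a,b}$ follows from the optimality of~\eqref{cyl}
and the formula for $Z$ in~\eqref{chart}.
\end{proof}

\begin{erem}
When $d\ge4$, as in~\cite{dgz}, only the critical case of Theorem~\ref{A} is needed. Indeed, on
$\Sp^m$ that case says that $(\omega_{2\delta},\omega_{2\delta})$ is admissible, and
Lemma~\ref{average} with $\pi=\pi_{1+\ep,2\delta-\ep}$ turns it into~\eqref{pairS}. The optimal
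CKN inequality in $\R^d$ is thus a consequence of the optimal unweighted Sobolev inequalities
in dimensions $d-1$ and $d+1$.
\end{erem}

\appendix
\section{Appendix: the region of parameters}\label{app}

We recall why~\eqref{fs} is necessary, using the test function of~\cite{fs}. The function
$f=\theta_1/\cosh t$ is bounded and has mean zero for $\mu$. Both $1$ and $f$ belong to
$H^1_0(\mu)$, since $U$ and $Uf$ belong to $H^1(\R\times\Sp^m)$. Suppose that~\eqref{sob} holds,
and expand it at $v=1+\eta f$ to second order in $\eta$. As $p-2=\frac4{n-2}$, we get
\[
n\alpha^2\int f^2d\mu\le\int\GS(f)\,d\mu .
\]
By~\eqref{chart} and $\int|\nabla\theta_1|^2d\sigma=(d-1)\int\theta_1^2d\sigma$, this means that
\[
n\alpha^2J_{n+2}\le\alpha^2(J_n-J_{n+2})+(d-1)J_n .
\]
Since $(n+1)J_{n+2}=nJ_n$, the last inequality is $(n-1)\alpha^2\le d-1$, which is~\eqref{fs}.

For instance, $d=4$ and $(a,b)=(-\frac32,-1)$ give $n=8$ and $\alpha=\frac56$. Here
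$0<\alpha<1$, but $\alpha^2>\frac37$ and~\eqref{sob} fails.

{\footnotesize
\begin{thebibliography}{LLWW26}

\bibitem[Aub76]{aubin} T. Aubin. \'Equations diff\'erentielles non lin\'eaires et probl\`eme de
Yamabe concernant la courbure scalaire. \emph{J. Math. Pures Appl.}, 55:269--296, 1976.

\bibitem[BGL14]{bgl} D. Bakry, I. Gentil and M. Ledoux. \emph{Analysis and geometry of Markov
diffusion operators}. Springer, 2014.

\bibitem[Bec93]{beckner} W. Beckner. Sharp Sobolev inequalities on the sphere and the
Moser-Trudinger inequality. \emph{Ann. of Math.}, 138:213--242, 1993.

\bibitem[BVV91]{bvv} M.-F. Bidaut-V\'eron and L. V\'eron. Nonlinear elliptic equations on compact
Riemannian manifolds and asymptotics of Emden equations. \emph{Invent. Math.}, 106:489--539, 1991.

\bibitem[CKN84]{ckn} L. Caffarelli, R. Kohn and L. Nirenberg. First order interpolation
inequalities with weights. \emph{Compositio Math.}, 53:259--275, 1984.

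\bibitem[CW01]{cw} F. Catrina and Z.-Q. Wang. On the Caffarelli-Kohn-Nirenberg inequalities: sharp
constants, existence (and nonexistence), and symmetry of extremal functions. \emph{Comm. Pure
Appl. Math.}, 54:229--258, 2001.

\bibitem[Cha04]{chafai} D. Chafa\"i. Entropies, convexity, and functional inequalities: on
$\Phi$-entropies and $\Phi$-Sobolev inequalities. \emph{J. Math. Kyoto Univ.}, 44:325--363, 2004.

\bibitem[CP24]{cp} G. Ciraolo and C. C. Polvara. On the classification of extremals of
Caffarelli-Kohn-Nirenberg inequalities. arXiv:2410.09478, 2024.

\bibitem[CNV04]{cnv} D. Cordero-Erausquin, B. Nazaret and C. Villani. A mass-transportation approach
to sharp Sobolev and Gagliardo-Nirenberg inequalities. \emph{Adv. Math.}, 182:307--332, 2004.

\bibitem[DD02]{dd} M. Del Pino and J. Dolbeault. Best constants for Gagliardo-Nirenberg inequalities
and applications to nonlinear diffusions. \emph{J. Math. Pures Appl.}, 81:847--875, 2002.

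\bibitem[DEL12]{del12} J. Dolbeault, M. J. Esteban and M. Loss. Symmetry of extremals of functional
inequalities via spectral estimates for linear operators. \emph{J. Math. Phys.}, 53:095204, 2012.

\bibitem[DEL16]{del16} J. Dolbeault, M. J. Esteban and M. Loss. Rigidity versus symmetry breaking via
nonlinear flows on cylinders and Euclidean spaces. \emph{Invent. Math.}, 206:397--440, 2016.

\bibitem[DGZ21]{dgz} L. Dupaigne, I. Gentil and S. Zugmeyer. A conformal geometric point of view on
the Caffarelli-Kohn-Nirenberg inequality. arXiv:2111.15383, 2021.

\bibitem[FLZ26]{flz} S. Fan, G.-D. Li and J. Zhang. Symmetry and symmetry breaking for the
general-$p$ Caffarelli-Kohn-Nirenberg inequality. arXiv:2611.38792, 2026.

\bibitem[FS03]{fs} V. Felli and M. Schneider. Perturbation results of critical elliptic equations of
Caffarelli-Kohn-Nirenberg type. \emph{J. Differential Equations}, 191:121--142, 2003.

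\bibitem[LLWW26]{llww} Q. Lei, C. Li, B. Wu and J. Wu. Monotonicity of Beckner inequalities.
arXiv:2609.21568, 2026.

\bibitem[MM77]{mm} L. Modica and S. Mortola. Un esempio di $\Gamma^-$-convergenza. \emph{Boll. Un.
Mat. Ital. B (5)}, 14:285--299, 1977.

\bibitem[WZ26a]{wz1} G. Wang and M. Zhang. The sharp curl-Sobolev inequality. arXiv:2607.23827, 2026.

\bibitem[WZ26b]{wz2} G. Wang and M. Zhang. Sharp Gagliardo-Nirenberg inequalities under
curvature-dimension conditions. arXiv:2612.16749, 2026.

\end{thebibliography}}

\end{document}
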